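# The error term in the Kruyswijk–Meijer problem on smallest denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(N)$ be the sum, over $1\le j\le N$, of the smallest denominator of a rational number in $((j-1)/N,j/N]$. We prove that
$$S(N)=\frac{16}{\pi^2}N^{3/2}+O_\varepsilon(N^{71/64+\varepsilon}).$$
The best previous exponent was $29/22$. Under the Ramanujan–Petersson conjecture our exponent becomes $1$. We prove unconditionally that the exponent $1$ cannot be lowered, and that it is the exact exponent in mean square.

## 1. Introduction

Let $q_j(N)$ be the smallest denominator of a rational number in $I_j=((j-1)/N,\,j/N]$. Put
$$S(N)=\sum_{j=1}^N q_j(N),\qquad E(N)=S(N)-\frac{16}{\pi^2}N^{3/2}.$$

### Previous results

Kruyswijk and Meijer [KM] proved that $S(N)\asymp N^{3/2}$ and conjectured that $E(N)=o(N^{3/2})$. Stewart [St] gave explicit upper and lower bounds for $S(N)$, and Chen and Haynes [CH] proved a continuous analogue of the conjecture. Balazard and Martin [BM] proved the conjecture in the form
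$$E(N)\ll N^{4/3}\log^2N,$$
using Weil's bound for Kloosterman sums. Marklof [Ma] gave another proof and generalisations, without error terms.

The best bound I know of is due to Shparlinski [Sh]. Using bilinear forms with Kloosterman fractions, he showed that
$$E(N)\ll N^{29/22+o(1)},\qquad 29/22=1.318\ldots.$$
I know of no earlier lower bound or mean square estimate for $E(N)$.

### New results

Write $\tau(n)$ and $\sigma(n)$ for the number and the sum of the divisors of $n$. Put $\tau_3(N)=\sum_{n\mid N}\tau(n)$ and $e(x)=e^{2\pi ix}$.

Call $\theta\ge0$ *admissible* if the normalised Hecke eigenvalues of every Hecke–Maass cusp form for $\mathrm{SL}_2(\mathbb Z)$ satisfy $|\lambda(n)|\le\tau(n)n^\theta$ for all $n$. Kim and Sarnak [KS] proved that $\theta=7/64$ is admissible. The Ramanujan–Petersson conjecture for these forms says that $\theta=0$ is admissible.

**Theorem 1.** *If $\theta$ is admissible, then for $N\ge2$,*
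$$E(N)\ll N^{1+\theta}\,\tau_3(N)\log^4N .$$
*In particular, unconditionally,*
$$S(N)=\frac{16}{\pi^2}N^{3/2}+O_\varepsilon\big(N^{71/64+\varepsilon}\big),\qquad 71/64=1.109\ldots.$$

The next two theorems are unconditional.

**Theorem 2.** *For large $X$ and every $\varepsilon>0$,*
$$\frac{X^3}{\log^3X}\ll\sum_{N\le X}E(N)^2\ll_\varepsilon X^{3+\varepsilon}.$$
*In particular, $|E(N)|\le N^{1+\varepsilon}$ for all $N$ outside a set of density zero.*

**Theorem 3.** *For every $c<\frac14\log2$ there are infinitely many $N$ with*
$$E(N)>N\exp\Big(\frac{c\log N}{\log\log N}\Big).$$

With $\theta=0$, Theorem 1 gives $|E(N)|\le N\exp(O(\log N/\log\log N))$. By Theorem 3, this conditional bound is best possible apart from the constant in the exponential.

For the other three choices of open or closed endpoints of $I_j$, the sum differs from $S(N)$ by at most $N\tau(N)$ [BM, §6]. So Theorem 1 and the upper bound in Theorem 2 hold for those sums too.

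### Method

We express $S(N)$ through weighted counts of integer matrices of given determinant, and estimate these with Hecke operators. This use of Hecke operators is standard; see [COU, SV]. Our weights are discontinuous, however, and smoothing a discontinuous weight normally loses a power of $N$.

The main observation is that every discontinuity or corner of our weights lies on a surface $\mathbf p g\mathbf q=0$, where $\mathbf p$ is a row vector and $\mathbf q$ a column vector. For $g=yx^{-1}$, the sign of $\mathbf p g\mathbf q$ depends only on the angle between $\mathbf py$ and $x^{-1}\mathbf q$. A one-dimensional Fourier series therefore separates $x$ from $y$ at the cost of a logarithm, as for the triangular truncation of matrices [KP]. This leads to a general counting result with sharp cutoffs, Proposition 7.

Our treatment of the cusp by rescaled dyadic boxes is in the spirit of Grimmelt and Merikoski [GM]. The lower bounds are elementary. They come from a positivity property of $\sum S(N)z^N$ near roots of unity.

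## 2. An exact formula

The next lemma uses the Farey decomposition of [St] and [BM].

**Lemma 4.** *For $N\ge1$,*
$$S(N)=N+\sum_{\substack{r,s,u\ge1,\ v\ge r\\ ru+sv=N,\ (r,s)=1}}\min(r,s). \tag{1}$$

*Proof.* Let $\mathcal F_k$ be the set of fractions in $[0,1]$ with denominator at most $k$. Then
$$q_j(N)=1+\#\{k\ge1: I_j\cap\mathcal F_k=\emptyset\}.$$
The interval $I_j$ misses $\mathcal F_k$ if and only if there are consecutive elements $a/r<b/s$ of $\mathcal F_k$, necessarily unique, with
$$\frac ar\le\frac{j-1}N,\qquad \frac jN<\frac bs. \tag{2}$$

For each pair of coprime positive integers $r,s$ there is exactly one pair of integers $a,b$ with $br-as=1$ and $0\le a/r<b/s\le1$. These two fractions are consecutive in $\mathcal F_k$ exactly when $\max(r,s)\le k<r+s$, which holds for $\min(r,s)$ values of $k$. Every pair of consecutive fractions arises in this way.

For fixed $r,s$, the map $j\mapsto(u,v)=(bN-js,\ jr-aN)$ is a bijection from $\mathbb Z$ onto the integer solutions of $ru+sv=N$. The inequalities (2) force $1\le j\le N$, and they are equivalent to $v\ge r$ and $u\ge1$. ∎

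Let $G=\mathrm{SL}_2(\mathbb R)$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)$. In the coordinates $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, the bi-invariant Haar measure giving $\Gamma\backslash G$ volume $1$ is
$$dg=\frac6{\pi^2}\,\frac{da\,db\,dc}{|a|}.$$
The set
$$\mathcal M_n=\{n^{-1/2}\gamma:\ \gamma\in M_2(\mathbb Z),\ \det\gamma=n\}\subset G$$
is a union of $\sigma(n)$ cosets $\Gamma g$. For a function $f$ on $G$, define the normalised counting error
$$\Delta_n(f)=\frac1{\sqrt n}\Big(\sum_{g\in\mathcal M_n}f(g)-\sigma(n)\int_Gf\Big).$$
We will use the crude bound $\sigma(n)/\sqrt n\le2n$.

For $m\ge1$ put
$$f_m(g)=\min(a,b)\cdot\mathbf 1[\,a>0,\ b>0,\ d>0,\ c+ma\le0\,].$$
Given $a,b>0$, the other two conditions say that $-1/b<c\le-ma$. Thus $mab<1$ wherever $f_m\neq0$, and
$$
\begin{aligned}
\int_Gf_m&=\frac6{\pi^2}\iint_{\substack{a,b>0\\ mab<1}}\min(a,b)\Big(\frac1{ab}-m\Big)da\,db\\
&=\frac{12}{\pi^2}\int_0^{m^{-1/2}}\Big(\log\frac1{ma^2}-1+ma^2\Big)da=\frac{16}{\pi^2\sqrt m}.
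\end{aligned} \tag{3}
$$
For $0<\delta\le1/2$, the same computation gives, uniformly in $m$,
$$\int_{\min(a,b)<\delta}f_m\le\frac{12}{\pi^2}\int_0^\delta\log\frac1{a^2}\,da\ll\delta\log\frac1\delta. \tag{4}$$

**Lemma 5.** *For $N\ge1$,*
$$\frac{E(N)}N=1+\sum_{mn=N}\mu(m)\,\Delta_n(f_m). \tag{5}$$

*Proof.* Remove the condition $(r,s)=1$ from (1) by Möbius inversion:
$$S(N)=N+\sum_{mn=N}\mu(m)\,m\sum_{\substack{r,s,u\ge1,\ v\ge mr\\ ru+sv=n}}\min(r,s).$$
Associate to $(r,s,u,v)$ the matrix $\begin{pmatrix}r&s\\-v&u\end{pmatrix}$ of determinant $n$. By (3), the inner sum equals
$$\sqrt n\sum_{g\in\mathcal M_n}f_m(g)=n\,\Delta_n(f_m)+\frac{16}{\pi^2}\,\sigma(n)\sqrt{n/m}.$$
Since $\sum_{mn=N}\mu(m)\sigma(n)=N$, the second term contributes exactly $16\pi^{-2}N^{3/2}$. ∎

## 3. Hecke operators

From now on $\theta$ is admissible and $0<\varepsilon\le1/4$. On $L^2(\Gamma\backslash G)$ define
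$$(T_n\Phi)(z)=\frac1{\sqrt n}\sum_{g\in\Gamma\backslash\mathcal M_n}\Phi(gz).$$
Then $T_n1=\sigma(n)/\sqrt n$. Let $\Omega$ be the Casimir operator. It is a bi-invariant differential operator of order two on $G$.

We use the standard spectral decomposition (see, for example, [Ge]). The orthogonal complement of the constants in $L^2(\Gamma\backslash G)$ is a direct integral $\int^\oplus\mathcal H_\nu\,d\nu$. On $\mathcal H_\nu$, the operator $T_n$ acts by a scalar $\lambda_\nu(n)$ and $\Omega$ acts by a real scalar $\omega_\nu$. There are three kinds of component.

* For Eisenstein series, $\lambda_\nu(n)=\sum_{ab=n}(a/b)^{it}$ with $t$ real, so $|\lambda_\nu(n)|\le\tau(n)$.
* For holomorphic Hecke cusp forms and their conjugates, $|\lambda_\nu(n)|\le\tau(n)$ by Deligne [De].
* For Hecke–Maass cusp forms, $\omega_\nu$ is the Laplace eigenvalue and $|\lambda_\nu(n)|\le\tau(n)n^\theta$. Iwaniec [Iw, Lemma 1] proved that $\sum_{n\le X}|\lambda_\nu(n)|^2\ll_\varepsilon X\omega_\nu^{\varepsilon}$.

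Hence, uniformly in $\nu$,
$$|\lambda_\nu(n)|\le\tau(n)n^\theta,\qquad \sum_{n\le X}|\lambda_\nu(n)|^2\ll_\varepsilon X^{1+\varepsilon}(1+\omega_\nu^2)^\varepsilon .$$

Let $\Phi\in C_c^\infty(\Gamma\backslash G)$ and $\Phi_0=\Phi-\int\Phi$. By Parseval's identity,
$$\|T_n\Phi_0\|_2\le\tau(n)n^\theta\|\Phi\|_2. \tag{6}$$
By Parseval's identity and Hölder's inequality,
$$
\begin{aligned}
\sum_{n\le X}\|T_n\Phi_0\|_2^2&\ll_\varepsilon X^{1+\varepsilon}\int(1+\omega_\nu^2)^\varepsilon\|\Phi_\nu\|^2d\nu\\
&\le X^{1+\varepsilon}\|\Phi\|_2^{2-2\varepsilon}\big(\|\Phi\|_2^2+\|\Omega\Phi\|_2^2\big)^\varepsilon.
\end{aligned}\tag{7}
$$
These two inequalities are our only input from automorphic forms.

Let $D(t)=\mathrm{diag}(t,t^{-1})$. For $\mathbf t=(t_1,t_2)\in(0,\infty)^2$ and a function $F$ on $G$, write
$$F^{\mathbf t}(g)=F\big(D(t_1)^{-1}gD(t_2)\big),\qquad Y(\mathbf t)=(t_1+t_1^{-1})(t_2+t_2^{-1}).$$
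Note that $\int_G F^{\mathbf t}=\int_G F$ and $Y(\mathbf t)\ge4$.

**Lemma 6.** *Let $K\subset G$ be compact and let $Z\ge1$. Let $U,V$ be smooth functions supported in $K$, with $|U|\le1$, $|V|\le1$ and $|\Omega U|\le Z$. Put*
$$F(h)=\int_GU(hx)V(x)\,dx. \tag{8}$$
*Then for all $\mathbf t$, all $n\ge1$ and all $X\ge1$,*
$$|\Delta_n(F^{\mathbf t})|\ll_KY(\mathbf t)\,\tau(n)n^\theta,\qquad
\Big(\sum_{n\le X}|\Delta_n(F^{\mathbf t})|^2\Big)^{1/2}\ll_{K,\varepsilon}Y(\mathbf t)\,X^{1/2}(XZ)^\varepsilon .$$

*Proof.* Write $D_i=D(t_i)$ and set
$$\Phi(z)=\sum_{\gamma\in\Gamma}U(D_1^{-1}\gamma z),\qquad \Psi(z)=\sum_{\gamma\in\Gamma}V(D_2^{-1}\gamma z).$$
We have $F^{\mathbf t}(g)=\int_GU(D_1^{-1}gz)V(D_2^{-1}z)\,dz$. Therefore
$$\frac1{\sqrt n}\sum_{g\in\mathcal M_n}F^{\mathbf t}(g)=\int_G(T_n\Phi)(z)\,V(D_2^{-1}z)\,dz=\int_{\Gamma\backslash G}(T_n\Phi)\,\Psi .$$
Also $\int_GF^{\mathbf t}=\int_GU\int_GV=\int_{\Gamma\backslash G}\Phi\int_{\Gamma\backslash G}\Psi$. It follows that
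$$|\Delta_n(F^{\mathbf t})|=\Big|\int_{\Gamma\backslash G}(T_n\Phi_0)\Psi\Big|\le\|T_n\Phi_0\|_2\,\|\Psi\|_2. \tag{9}$$

If $\gamma$ and $\gamma'$ both contribute to $\Phi(z)$, then $\gamma\gamma'^{-1}\in D_1KK^{-1}D_1^{-1}$. A matrix in this set has diagonal entries $O_K(1)$ and off-diagonal entries $O_K(t_1^2)$ and $O_K(t_1^{-2})$. So the number of contributing $\gamma$ is
$$\ll_K(1+t_1^2)(1+t_1^{-2})=(t_1+t_1^{-1})^2.$$
Hence
$$\|\Phi\|_2^2\le\|\Phi\|_\infty\int_G|U|\ll_K(t_1+t_1^{-1})^2.$$
The same argument applied to $\Omega U$ and to $V$ gives $\|\Omega\Phi\|_2\ll_KZ(t_1+t_1^{-1})$ and $\|\Psi\|_2\ll_Kt_2+t_2^{-1}$. Now combine (9) with (6) and (7). ∎

## 4. Counting with sharp cutoffs

A *rank-one cutoff* is a function on $G$ of the form
$$h\mapsto\mathbf 1[\mathbf ph\mathbf q>0]\qquad\text{or}\qquad h\mapsto\mathbf 1[\mathbf ph\mathbf q\ge0],$$
where $\mathbf p$ is a nonzero real row vector and $\mathbf q$ is a nonzero real column vector. We identify $M_2(\mathbb R)$ with $\mathbb R^4$.

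**Proposition 7.** *Let $w\in C^\infty(\mathbb R^4)$ be supported in $[-3,3]^4$. Suppose that $w$ and its partial derivatives of order at most $10$ are bounded by $1$ in absolute value. Let $\chi_1,\dots,\chi_k$ be rank-one cutoffs, where $k\ge1$, and let $F=w\chi_1\cdots\chi_k$ on $G$. Then for all $\mathbf t$ and all $X\ge2$,*
$$|\Delta_n(F^{\mathbf t})|\ll_kY(\mathbf t)\,\tau(n)n^\theta\log^kX\qquad(n\le X), \tag{10}$$
$$\Big(\sum_{n\le X}|\Delta_n(F^{\mathbf t})|^2\Big)^{1/2}\ll_{k,\varepsilon}Y(\mathbf t)\,X^{1/2+\varepsilon}. \tag{11}$$
*The implied constants do not depend on the cutoffs.*

*Proof.* Fix smooth compactly supported functions $U_0,V_0:G\to[0,1]$ with the following properties:

* $\int_GV_0=1$;
* $U_0$ is invariant under right multiplication by $\mathrm{SO}(2)$;
* $U_0(hx)=1$ whenever $h\in G\cap[-3,3]^4$ and $x\in\operatorname{supp}V_0$.

Let $K$ be the union of their supports.

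**Step 1: each cutoff depends on a difference of angles.** Let $\chi_i$ be defined by $\mathbf p_i$ and $\mathbf q_i$, which we may take to be unit vectors. For $x,y\in G$, let $2\pi\alpha_i(y)$ and $2\pi\beta_i(x)$ be the polar angles of $\mathbf p_iy$ and $x^{-1}\mathbf q_i$.

The maps $\alpha_i,\beta_i:G\to\mathbb R/\mathbb Z$ are smooth. On $K$, the lengths of $\mathbf p_iy$ and $x^{-1}\mathbf q_i$ are bounded above and below. So the derivatives of $\alpha_i,\beta_i$ of any fixed order are bounded on $K$, uniformly in $\mathbf p_i,\mathbf q_i$.

We have
$$\mathbf p_i\,yx^{-1}\mathbf q_i=|\mathbf p_iy|\,|x^{-1}\mathbf q_i|\cos2\pi\big(\alpha_i(y)-\beta_i(x)\big).$$
Taking $y=hx$ gives, for all $h,x\in G$,
$$\chi_i(h)=\mathbf 1_{J_i}\big(\alpha_i(hx)-\beta_i(x)\big), \tag{12}$$
where $J_i\subset\mathbb R/\mathbb Z$ is the arc $(-\frac14,\frac14)$ or its closure.

**Step 2: approximation by trigonometric polynomials.** Let $H=\lceil X\rceil$. Selberg's construction [Mo, Chapter 1] gives real trigonometric polynomials $P^\pm$ of degree at most $H$ with
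$$P^-\le\mathbf 1_{J_i}\le P^+,\qquad\int_0^1P^\pm=\frac12\pm\frac1{H+1}.$$
By continuity, the same polynomials work for the open and the closed arc.

Put $P=P^+$ and $Q=P^+-P^-\ge0$. Then $|\widehat P(l)|\le|\widehat{\mathbf 1}_{J_i}(l)|+1/(H+1)$ and $|\widehat Q(l)|\le2/(H+1)$. Consequently
$$\sum_l|\widehat P(l)|\ll\log X,\qquad\sum_l|\widehat Q(l)|\le4,\qquad0\le P\le5. \tag{13}$$

Define
$$F_0(h)=w(h)\int_G\prod_{i=1}^kP\big(\alpha_i(hx)-\beta_i(x)\big)\,V_0(x)\,dx,$$
$$R(h)=\sum_{i=1}^k\int_GQ\big(\alpha_i(hx)-\beta_i(x)\big)\,U_0(hx)V_0(x)\,dx.$$
By (12), replacing the $i$-th factor $P$ by $\mathbf 1_{J_i}$ for every $i$ turns $F_0$ into $F$. Make these replacements one at a time. Since $0\le P-\mathbf 1_{J_i}\le Q$ and $|w(h)|V_0(x)\le U_0(hx)V_0(x)$, we obtain
$$|F(h)-F_0(h)|\le5^{k-1}R(h)\qquad\text{for every }h\in G.$$

Multiplying $y$ on the right by a rotation rotates $\mathbf p_iy$ and preserves the measure $U_0(y)\,dy$. Averaging over rotations gives
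$$\int_GR=\sum_{i=1}^k\iint Q\big(\alpha_i(y)-\beta_i(x)\big)U_0(y)V_0(x)\,dy\,dx=\frac{2k}{H+1}\int_GU_0\ll_k\frac1X.$$
Therefore, for $n\le X$,
$$
\begin{aligned}
|\Delta_n(F^{\mathbf t})-\Delta_n(F_0^{\mathbf t})|&\le5^{k-1}\Big(\Delta_n(R^{\mathbf t})+\frac{2\sigma(n)}{\sqrt n}\int_GR\Big)\\
&\ll_k|\Delta_n(R^{\mathbf t})|+1.
\end{aligned}
$$
So it is enough to prove (10) and (11) for $F_0$ and for $R$.

**Step 3: separation of variables.** For $x\in G$, the inverse $x^{-1}$ is the adjugate $\operatorname{adj}x$, which is linear in $x$. Multiply the function $(y,x)\mapsto w(y\operatorname{adj}x)$ on $\mathbb R^8$ by a fixed smooth compactly supported function equal to $1$ on $K\times K$. Expand the product in a Fourier series with a fixed large period $\Lambda$. This gives, for $x,y\in K$,
$$w(yx^{-1})=\sum_{\xi,\eta\in\mathbb Z^4}c(\xi,\eta)\,e\Big(\frac{\xi\cdot y+\eta\cdot x}\Lambda\Big),\qquad c(\xi,\eta)\ll(1+|\xi|+|\eta|)^{-10}.$$

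With $y=hx$ we have $w(h)V_0(x)=w(yx^{-1})U_0(y)V_0(x)$. Expand each factor $P$ in its Fourier series as well. Then $F_0$ becomes a linear combination, with coefficients $c(\xi,\eta)\prod_i\widehat P(l_i)$, of functions of the form (8) with
$$U(y)=U_0(y)\,e\Big(\frac{\xi\cdot y}\Lambda+\sum_il_i\alpha_i(y)\Big),\qquad
V(x)=V_0(x)\,e\Big(\frac{\eta\cdot x}\Lambda-\sum_il_i\beta_i(x)\Big),$$
where $|l_i|\le H$. The series converges absolutely and uniformly, and all its terms are supported in $KK^{-1}$. So $\Delta_n$ may be applied term by term.

Lemma 6 applies to each term with $Z\ll_k(H+|\xi|)^2$. Since $\varepsilon\le1/4$, we have $Z^\varepsilon\ll_k X^{2\varepsilon}(1+|\xi|)^{1/2}$. By (13),
$$\sum_{\xi,\eta,l_1,\dots,l_k}|c(\xi,\eta)|\,(1+|\xi|)^{1/2}\prod_i|\widehat P(l_i)|\ll_k\log^kX.$$
The triangle inequality now gives (10) for $F_0$. Minkowski's inequality gives (11) for $F_0$, after renaming $\varepsilon$.

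In the same way, $R$ is a linear combination of functions (8) with $U=U_0\,e(l\alpha_i)$ and $V=V_0\,e(-l\beta_i)$. The coefficients are $\widehat Q(l)$, and their absolute values sum to at most $4k$. So (10) and (11) hold for $R$ too. ∎

## 5. The upper bounds

The support of $f_m$ is not compact, so we cut it into dyadic boxes. On each box, the weight $\min(a,b)$ compensates for the factor $Y(\mathbf t)$.

**Proposition 8.** *For $X\ge2$, uniformly in $m\ge1$,*
$$|\Delta_n(f_m)|\ll\tau(n)n^\theta\log^4X\quad(n\le X),\qquad\sum_{n\le X}|\Delta_n(f_m)|^2\ll_\varepsilon X^{1+\varepsilon}.$$

*Proof.* Fix a smooth function $\rho\ge0$ supported in $(\frac12,2)$, with $\sum_{i\in\mathbb Z}\rho(a/2^i)=1$ for all $a>0$. Let $A$ and $B$ run over the integer powers of $2$ in $[1/(2X),2X]$. Write
$$f_m=\sum_{A,B}f_{A,B}+f^*,\qquad f_{A,B}(g)=f_m(g)\,\rho(a/A)\,\rho(b/B).$$

*The remainder.* We have $0\le f^*\le f_m$, and $f^*$ vanishes if both $a$ and $b$ lie in $[1/X,X]$. Since $ab<1$ wherever $f_m\neq0$, it follows that $f^*$ vanishes unless $0<\min(a,b)<1/X$.

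For $n\le X$, a positive entry of an element of $\mathcal M_n$ is at least $n^{-1/2}\ge1/X$. So $f^*$ vanishes on $\mathcal M_n$, and (4) gives
$$|\Delta_n(f^*)|\le2n\int_Gf^*\ll\log X\qquad(n\le X).$$
This is acceptable in both estimates.

*The boxes.* Take $\mathbf t=(\sqrt{AB},\sqrt{B/A})$. Then
$$D(t_1)\,h\,D(t_2)^{-1}=\begin{pmatrix}Ah_{11}&Bh_{12}\\h_{21}/B&h_{22}/A\end{pmatrix}.$$
Thus $f_{A,B}=F^{\mathbf t}$, where
$$F(h)=\min(Ah_{11},Bh_{12})\,\rho(h_{11})\rho(h_{12})\,\mathbf 1[h_{22}>0]\,\mathbf 1[-mABh_{11}-h_{21}\ge0].$$

Suppose that $F(h)\ne0$. Then $h_{11},h_{12}\in(\frac12,2)$, $h_{22}>0$ and $h_{21}<0$. The equation $h_{11}h_{22}+h_{12}|h_{21}|=1$ gives $h_{22}<2$ and $|h_{21}|<2$. Hence $AB\le|h_{21}|/h_{11}<4$. So for every nonzero box,
$$Y(\mathbf t)=\frac{(1+AB)(A+B)}{AB}\le\frac{10}{\min(A,B)}. \tag{14}$$
Moreover, $F$ is unchanged if we multiply it by $\kappa(h_{21})\kappa(h_{22})$, where $\kappa$ is a fixed smooth function supported in $[-3,3]$ and equal to $1$ on $[-2,2]$.

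The two indicator functions in $F$ are rank-one cutoffs, because
$$h_{22}=(0,1)\,h\binom01,\qquad -mABh_{11}-h_{21}=(-mAB,-1)\,h\binom10.$$

If $B\ge4A$, the minimum in $F$ equals $Ah_{11}$ throughout the support. If $A\ge4B$, it equals $Bh_{12}$. In either case, $F$ is a constant of size $O(\min(A,B))$ times a function as in Proposition 7 with $k=2$. There are $O(\log^2X)$ such boxes.

For the remaining $O(\log X)$ boxes we have $A\asymp B$. Here we write
$$\min(Ah_{11},Bh_{12})=Ah_{11}\mathbf 1[Bh_{12}-Ah_{11}\ge0]+Bh_{12}\mathbf 1[Ah_{11}-Bh_{12}>0].$$
These indicator functions are also rank-one cutoffs, because $Bh_{12}-Ah_{11}=(1,0)\,h\binom{-A}{B}$. So $F$ is a sum of two terms. Each is a constant of size $O(\min(A,B))$ times a function as in Proposition 7 with $k=3$.

By Proposition 7 and (14), with $k=2$ or $k=3$ respectively,
$$|\Delta_n(f_{A,B})|\ll\tau(n)n^\theta\log^kX,\qquad\Big(\sum_{n\le X}|\Delta_n(f_{A,B})|^2\Big)^{1/2}\ll_\varepsilon X^{1/2+\varepsilon}.$$
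These bounds are uniform in $m$, since $m$ enters only through a cutoff. Summing over the boxes and renaming $\varepsilon$ completes the proof. ∎

**Proof of Theorem 1.** Use (5) and Proposition 8 with $X=N$:
$$\frac{|E(N)|}N\ll1+\log^4N\sum_{n\mid N}\tau(n)n^\theta\ll N^\theta\tau_3(N)\log^4N.$$
For the unconditional statement, take $\theta=7/64$ and use $\tau_3(N)\ll_\varepsilon N^\varepsilon$. ∎

**Proof of the upper bound in Theorem 2.** Apply the Cauchy–Schwarz inequality and the divisor bound to (5). Then use Proposition 8 with $2X/m$ in place of $X$:
$$\sum_{N\le X}\frac{E(N)^2}{N^2}\ll_\varepsilon X+X^\varepsilon\sum_{m\le X}\ \sum_{n\le X/m}|\Delta_n(f_m)|^2\ll_\varepsilon X^\varepsilon\sum_{m\le X}\Big(\frac Xm\Big)^{1+\varepsilon}\ll_\varepsilon X^{1+2\varepsilon}.$$
This gives the upper bound. The statement about a set of density zero follows by Chebyshev's inequality. ∎

## 6. The lower bounds

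For $|z|<1$ put
$$\mathcal E(z)=\sum_{N\ge1}E(N)z^N,\qquad C(z)=\frac{1+z}{1-z}.$$
We will use
$$\operatorname{Re}C(z)=\frac{1-|z|^2}{|1-z|^2}>0,\qquad C(e^{-t})=\coth\frac t2\ge\frac2t\quad(t>0). \tag{15}$$

Summing the geometric series in $u$ and $v$ in (1) gives
$$\sum_{N\ge1} S(N)z^N=\frac z{(1-z)^2}+\sum_{(r,s)=1}\min(r,s)\frac{z^{rs+r}}{(1-z^r)(1-z^s)}.$$
We symmetrise in $r$ and $s$, using
$$C(z^r)C(z^s)-1=\frac{2(z^r+z^s)}{(1-z^r)(1-z^s)}.$$
The result is
$$\mathcal E(z)=\frac z{(1-z)^2}+\frac14\sum_{(r,s)=1}\min(r,s)\,z^{rs}\big(C(z^r)C(z^s)-1\big)-\frac{16}{\pi^2}\sum_{N\ge1}N^{3/2}z^N. \tag{16}$$
Since $1/(1-e^{-t})\le1+1/t$, we also have, for $X\ge2$,
$$\sum_{r,s\ge1}\min(r,s)e^{-rs/X}\le2\sum_{r\ge1}(r+X)e^{-r^2/X}\ll X^{3/2}. \tag{17}$$

**Lemma 9.** *There are absolute constants $c_0,c_1>0$ such that, for $X\ge2$,*
$$\mathcal E(e^{-1/X})\ge-c_1X^2\log^2X, \tag{18}$$
*and, for every integer $d$ with $2\le d\le\sqrt X$,*
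$$\operatorname{Re}\sum_{\zeta}\mathcal E(\zeta e^{-1/X})\ge c_0\frac{\varphi(d)}dX^2-c_1d^2X^{3/2}. \tag{19}$$
*Here $\zeta$ runs over the primitive $d$-th roots of unity.*

*Proof of (18).* Take $z=e^{-1/X}$. By (15) and (17), the middle term of (16) is at least
$$X^2\sum_{(r,s)=1}\frac{e^{-rs/X}}{\max(r,s)}-O(X^{3/2}).$$
For $y\ge1$,
$$\sum_{rs\le y}\frac1{\max(r,s)}=2\sum_{r\le\sqrt y}\Big(\log\frac y{r^2}+O\Big(\frac1r\Big)\Big)=4\sqrt y+O(\log2y).$$
By Möbius inversion, the same sum restricted to $(r,s)=1$ equals
$$\frac{24}{\pi^2}\sqrt y+O(\log^2(2+y)).$$
This holds trivially for $0<y<1$ as well. Integrating against $X^{-1}e^{-y/X}dy$ gives
$$\sum_{(r,s)=1}\frac{e^{-rs/X}}{\max(r,s)}=12\pi^{-3/2}X^{1/2}+O(\log^2X).$$
On the other hand,
$$\frac{16}{\pi^2}\sum_{N\ge1}N^{3/2}e^{-N/X}=12\pi^{-3/2}X^{5/2}+O(X^{3/2}).$$
The two main terms cancel in (16), and the first term of (16) is positive. This proves (18).

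*Proof of (19).* Take $z=\zeta e^{-1/X}$. If $|\omega|=1$ and $0\le t\le1$, then $|1-\omega|\le2|1-t\omega|$. So $|C(z^r)|\le4/|1-\zeta^r|$ when $d\nmid r$.

For such $r$, the number $\zeta^r$ is a root of unity of order $d'=d/(d,r)>1$. As $\zeta$ varies, each value of $\zeta^r$ occurs at most $d/d'$ times. Hence
$$\sum_\zeta|C(z^r)|^2\ll\frac d{d'}\,d'^{\,2}\le d^2\qquad(d\nmid r).$$

Now sum (16) over $\zeta$. Each of the following contributes $O(d^2X^{3/2})$:

* the products $C(z^r)C(z^s)$ with $d\nmid r$ and $d\nmid s$, by the Cauchy–Schwarz inequality and (17);
* the terms $-1$, by (17);
* the term $z/(1-z)^2$, since $\sum_\zeta|1-\zeta|^{-2}\ll d^2$;
* the last series, since $N^{3/2}e^{-N/X}$ has total variation $O(X^{3/2})$, so that partial summation bounds the series by $O(X^{3/2}/|1-\zeta|)$.

It remains to treat the terms $\min(r,s)z^{rs}C(z^r)C(z^s)$ with $d\mid r$ or $d\mid s$. If $d\mid r$, then $z^{rs}$ and $C(z^r)$ are positive real numbers, and $\operatorname{Re}C(z^s)>0$. The case $d\mid s$ is symmetric. So all these terms have positive real part, and we may discard any of them.

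For $\zeta=e(a/d)$, keep only the terms with
$$r=d,\qquad X/d\le s<2X/d,\qquad as\equiv1\pmod d.$$
These satisfy $(r,s)=1$. Since $X\ge d^2$, there are at least $X/(2d^2)$ of them, and each has $\min(r,s)=d$. Each also has $z^{rs}\ge e^{-2}$ and, by (15), $C(z^r)\ge2X/d$.

Finally, $z^s=e(1/d)e^{-s/X}$ with $1/d\le s/X<2/d$. So $1-|z^s|^2\gg1/d$ and $|1-z^s|\ll1/d$, which gives $\operatorname{Re}C(z^s)\gg d$.

Each of the $\varphi(d)$ roots $\zeta$ therefore contributes
$$\gg\frac X{d^2}\cdot d\cdot\frac Xd\cdot d=\frac{X^2}d.$$
This proves (19). ∎

Since $q_j(N)\le N$, we have $E(N)\ll N^2$. Consequently
$$\sum_{N>2X\log X}|E(N)|e^{-N/X}\ll X\log^2X. \tag{20}$$

**Proof of the lower bound in Theorem 2.** Let $X$ be large. Use (19) with $d=2$, then (20), then the Cauchy–Schwarz inequality:
$$X^2\ll\sum_{N\le2X\log X}(-1)^NE(N)e^{-N/X}\ll X^{1/2}\Big(\sum_{N\le2X\log X}E(N)^2\Big)^{1/2}.$$
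With $M=2X\log X$, this gives $\sum_{N\le M}E(N)^2\gg X^3\gg M^3/\log^3M$. ∎

**Proof of Theorem 3.** We may assume $c>0$. Let $q$ be the product of the primes up to $y$, where $y\to\infty$, and let $X=q^4$. By the prime number theorem,
$$W:=\sum_{d\mid q}\frac{\varphi(d)}d=\prod_{p\le y}\Big(2-\frac1p\Big)=\exp\Big((\log2+o(1))\frac{\log q}{\log\log q}\Big).$$

Add (18) to the inequalities (19) for all $d\mid q$ with $d>1$. Since $\sum_{d\mid q}d^2\ll q^2=X^{1/2}$, we obtain
$$q\sum_{q\mid N}E(N)e^{-N/X}=\sum_{\zeta^q=1}\mathcal E(\zeta e^{-1/X})\ge c_0WX^2-O(X^2\log^2X).$$
Now $W/\log^2X\to\infty$. So by (20), for large $y$,
$$q\sum_{\substack{q\mid N\\ N\le2X\log X}}E(N)e^{-N/X}\ge\frac{c_0}2WX^2.$$
On the other hand,
$$q\sum_{q\mid N}Ne^{-N/X}=\frac{q^2}{4\sinh^2(q/2X)}\le X^2.$$
Hence some $N$ with $q\le N\le2X\log X=q^{4+o(1)}$ satisfies $E(N)\ge\frac12c_0WN$. For this $N$,
$$\frac{\log N}{\log\log N}\le(4+o(1))\frac{\log q}{\log\log q}.$$
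Since $4c<\log2$, we get $E(N)>N\exp(c\log N/\log\log N)$ once $y$ is large. As $N\ge q\to\infty$, there are infinitely many such $N$. ∎
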